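\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\Vb}{\breve{V}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
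\newcommand{\res}{\operatorname{res}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Bd}{\widetilde{B}^{\dagger}}
\newcommand{\Dd}{D^{\dagger}}
\newcommand{\Ed}{\mathcal{E}^{\dagger}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}

\title[On universal norms and signed subgroups of formal groups]{On universal norms and\\ signed subgroups of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $V$ be a de Rham representation of the absolute Galois group of $\Q_p$. Given any infinite set of layers of the cyclotomic $\Z_p$-extension, we determine the rank of the module of Iwasawa cohomology classes of $V$ which satisfy the Bloch--Kato condition at the primitive characters of these layers. This has applications to formal groups and to Selmer groups. In particular, Kobayashi's plus and minus subgroups of a supersingular elliptic curve have the expected corank over a $p$-adic field $K$ if and only if $K/\Q_p$ is abelian.
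\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $K$ be a finite extension of $\Q_p$ and let $\cF$ be a formal group over the ring of integers $\cO_K$. For $\cF$ of dimension one, Ellerbrock and Nickel \cite{EN} have determined when the groups of level $n>1$ attached to $\cF$ in a Galois extension of $K$ are cohomologically trivial. This forces the extension to be weakly ramified. Their work builds on that of Mazur \cite{Mazur} and Hazewinkel \cite{Haz}, who studied norm maps of formal groups with a view to $\Z_p$-extensions. In the cyclotomic $\Z_p$-extension $K_\infty = \bigcup_n K_n$ the ramification is far from weak, and one wants to know which part of the formal group is still controlled by the norm maps.

Two such parts are known. The first consists of the universal norms. By theorems of Schneider \cite{Schneider} and of Coates and Greenberg \cite{CG}, they come from the multiplicative part of $\cF$. The second was found by Kobayashi \cite{Kob}. Let $E/\Q_p$ be an elliptic curve with good reduction and $a_p = 0$. Its formal group has no universal norms, and the module $\hat E(K_\infty) \otimes \Q_p/\Z_p$ has corank $2[K:\Q_p]$ over the Iwasawa algebra, twice the corank needed for a cotorsion Selmer group. Kobayashi keeps only the points which are new in the even layers, or only those which are new in the odd layers. For $K = \Q_p$ he shows that this halves the corank. Much of the Iwasawa theory at supersingular primes rests on this result. It has been extended to unramified and to abelian extensions $K/\Q_p$ (see \cite{Kim07, KO, Kataoka}). Kim's work on formal groups over ramified fields \cite{Kim18} also assumes that the tower is abelian over $\Q_p$.

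One would like to remove this assumption. More generally, one may ask for which formal groups, which fields and which sets of layers such a phenomenon occurs. We answer this in \S\ref{sec:reps} for all de Rham representations. By Shapiro's lemma it suffices to treat a representation $V$ of the absolute Galois group of $\Q_p$. For an infinite set $\cN$ of layers, let $Z_\cN(V)$ be the module of Iwasawa cohomology classes which satisfy the Bloch--Kato condition at the primitive characters of almost all layers in $\cN$. Theorem \ref{thm:main} is an exact formula for the rank of $Z_\cN(V)$. It shows that such classes have only two sources. One is the largest subrepresentation $V^+$ with positive Hodge--Tate weights. The other is the largest subrepresentation of $V/V^+$ which becomes crystalline over an abelian extension of $\Q_p$. If $\cN$ contains all layers, only the first contributes, and we recover the rank of the module of universal norms, which is due to Perrin-Riou \cite{PR00} and Berger \cite{Be05} (see \cite{Be26} for other towers).

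In \S\ref{sec:formal} we deduce a formula for the corank of the subgroup which $\cN$ cuts out of an arbitrary formal group of finite height. We give two applications in \S\ref{sec:apps}. First, Kobayashi's plus and minus subgroups over $K_\infty$ both have corank
\[
	2[K:\Q_p] - [K \cap \Q_p^{\ab} : \Q_p].
\]
So the restriction to abelian fields is necessary, even among tamely ramified fields. Second, the signed Selmer groups defined by these subgroups are never cotorsion if the number field has a completion above $p$ which is not abelian over $\Q_p$.

Like Berger \cite{Be05}, we start from the explicit reciprocity law of Cherbonnier and Colmez \cite{CC99}. The new input is a rigidity property of the Robba ring $\cR$ (Proposition \ref{prop:rigidity}). If $y$ lies in a finite \'etale extension of $\cR$ and $\varphi(y)$ is a linear combination of $y, \psi(y), \psi^2(y), \dots$, then $y$ generates a constant extension. To prove this we continue the covering defined by $y$ from the boundary of the unit disc to its centre, and then apply Dwork's trick. For the converse direction we use the classical series $\sum_j \varphi^j$ of Coleman and Perrin-Riou on modules of finite height. The role of such modules in Kobayashi's theory was made clear by Lei, Loeffler and Zerbes \cite{LLZ}.

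We only treat the cyclotomic tower, and we only compute ranks. Our results do not exclude local conditions of a different kind over non-abelian fields.

\subsection*{Notation and conventions}
We put $G := \Gal(\overline{\Q}_p/\Q_p)$ and $\N := \{1,2,\dots\}$. A representation is a finite-dimensional continuous $\Q_p$-linear representation, of $G$ unless we say otherwise. The Hodge--Tate weight of $\Q_p(1)$ is $1$. We fix compatible primitive $p^n$-th roots of unity $\zeta_n$. `Almost all' means `all but finitely many'.

\section{Universal norms along a set of layers} \label{sec:reps}

\subsection{Iwasawa cohomology}
Let $H \supseteq J$ be the absolute Galois groups of $\Q_p(\mu_{p^\infty})$ and of $\Q_p^{\ab}$, respectively. Let $\Delta$ be the torsion subgroup of $\Gamma := G/H$, and let $\gamma$ be a topological generator of the pro-$p$-part of $\Gamma$. The $n$-th layer of the cyclotomic $\Z_p$-extension $k_\infty/\Q_p$ is $k_n := \Q_p(\zeta_{n+1})^\Delta$. We put $\Lambda := \Z_p[[\Gal(k_\infty/\Q_p)]]$. For $n \in \N$ we let
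\[
	e_n := 1 - \frac{1}{p} \sum_{\tau \in \Gal(k_n/k_{n-1})} \tau
\]
be the idempotent attached to the primitive characters of $\Gal(k_n/\Q_p)$. There are $d_n := p^{n-1}(p-1)$ such characters.

Let $V$ be a de Rham representation and let $T$ be a stable lattice. Then
\[
	\HIw(V) := \Q_p \otimes_{\Z_p} \varprojlim_n H^1(k_n, T)
\]
is a finitely generated module of rank $\dim V$ over the principal ideal domain $\Lambda[1/p]$ (see \cite[\S 3.2]{PR94}). We write $x_n \in H^1(k_n,V)$ for the $n$-th component of a class $x$. If $\Phi_n$ is the $p^n$-th cyclotomic polynomial evaluated at $\gamma$, then $x \mapsto e_n x_n$ has kernel $\Phi_n \HIw(V)$. Hence every submodule $X$ of $\HIw(V)$ satisfies
\begin{equation} \label{eqn:specialize}
	\dim_{\Q_p} \{ e_n x_n \mid x \in X \} = d_n \cdot \rank X
	\quad \mbox{for almost all } n.
\end{equation}

The Bloch--Kato group $H^1_g(k_n,V)$ is the kernel of the dual exponential map
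\[
	\exp^*: H^1(k_n,V) \longrightarrow k_n \otimes \DdR(V).
\]
Let $d^+(V)$ be the number of positive Hodge--Tate weights of $V$, counted with multiplicity. By \cite[\S 3.8]{BK}, the dimension of $H^1_g(k_n,V)$ differs from $p^n d^+(V)$ by a bounded amount. As the dimension of its $e_n$-part is a multiple of $d_n$, we get
\begin{equation} \label{eqn:dim-Hg}
	\dim_{\Q_p} e_n H^1_g(k_n,V) = d_n \cdot d^+(V)
	\quad \mbox{for almost all } n.
\end{equation}

\begin{definition}
	Let $\cN$ be an infinite subset of $\N$. We call
	\[
		Z_\cN(V) := \left\{ x \in \HIw(V) \mid e_n x_n \in H^1_g(k_n,V)
		\mbox{ for almost all } n \in \cN \right\}
	\]
	the \emph{module of universal norms along $\cN$}.
\end{definition}

\subsection{Hodge--Tate weights}
Let $\Qb \subseteq \Cp$ be the completion of the maximal unramified extension of $\Q_p$ and let $\sigma$ be its Frobenius. We put $\Vb := \Qb \otimes_{\Q_p} V$. The group $G$ acts diagonally on $\Vb$, and $\sigma$ acts on the first factor. These actions commute. By a \emph{stable subspace} of $\Vb$ we mean a $G$-stable $\Qb$-subspace. Tensor products with such subspaces are taken over $\Qb$.

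We will often use the following descent principle. If a group acts on a field $B$, then every $B$-subspace of $B^m$ which is stable under the coordinatewise action is defined over the fixed field. Indeed, its basis in reduced echelon form is unique and hence invariant.

Let $\Cp \otimes V = \bigoplus_h (\Cp \otimes V)_h$ be the Hodge--Tate decomposition. If $W$ is a stable subspace, then $\Cp \otimes W$ is a graded subspace, so we may speak of the weights of $W$. By descent, we have $\BdR \otimes W = \BdR \otimes_{\Q_p} \DdR(W)$ for a unique subspace $\DdR(W)$ of $\DdR(V)$. The jumps of the induced filtration on $\DdR(W)$ are the negatives of the weights of $W$. For $h \in \Z$ we put
\[
	\Vb^{\geq h} := \Vb \cap \bigoplus_{i \geq h} (\Cp \otimes V)_i.
\]
This is the largest stable subspace all of whose weights are at least $h$. In particular,
\begin{equation} \label{eqn:filtration}
	\mathrm{Fil}^{1-h} \DdR(\Vb^{\geq h}) = 0, \qquad
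	\BdR^+ \otimes \Vb^{\geq h} \subseteq t^h \BdR^+ \otimes_{\Q_p} \DdR(\Vb^{\geq h}).
\end{equation}
These subspaces need not be stable under $\sigma$. We call a stable subspace \emph{periodic} if it is stable under a positive power of $\sigma$.

\begin{lemma} \label{lem:periodic}
	There is $d \in \N$ such that $\sigma^d \Vb^{\geq h} = \Vb^{\geq h}$ for all $h$.
\end{lemma}

\begin{proof}
	As a semilinear representation of $G$ over $\Qb$, the space $\Vb$ has finite length. Twisting by $\sigma$ permutes the isomorphism classes of its composition factors. Choose $d$ such that $\sigma^d$ fixes each class. Then $\sigma^d \Vb^{\geq h}$ has the same composition factors, and so the same weights, as $\Vb^{\geq h}$. By maximality the two spaces agree.
\end{proof}

\subsection{Statement of the main result}
For an infinite set $\cN \subseteq \N$ we define
\[
	\Vb_\cN := \left\{ v \in \Vb \mid v \in \sigma^{n+1} \Vb^{\geq 1}
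	\mbox{ for almost all } n \in \cN \right\}.
\]
By Lemma \ref{lem:periodic} this is a periodic stable subspace. It only depends on the residue classes modulo $d$ which $\cN$ meets infinitely often.

A representation is \emph{crystabelline} if it becomes crystalline over a finite abelian extension of $\Q_p$. We define subrepresentations
\[
	V^+ \subseteq V^{\ab} \subseteq V
\]
as follows: $V^+$ is the largest subrepresentation of $V$ all of whose weights are positive, and $V^{\ab}/V^+$ is the largest crystabelline subrepresentation of $V/V^+$. By descent for $\sigma$ we have
\begin{equation} \label{eqn:V-plus}
	\bigcap_{n \in \Z} \sigma^n \Vb^{\geq 1} = \Qb \otimes V^+.
\end{equation}

\begin{theorem} \label{thm:main}
	Let $V$ be a de Rham representation of $G$ and let $\cN$ be an infinite subset of $\N$. Then we have an equality
	\[
		\rank Z_\cN(V) = \dim_{\Qb} \left( \Vb_\cN \cap (\Qb \otimes V^{\ab}) \right).
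	\]
\end{theorem}

\begin{examples}
	\begin{enumerate}
		\item
		If $\cN = \N$, then the rank is $\dim V^+$ by \eqref{eqn:V-plus}. This case is due to Berger \cite{Be05}, following Perrin-Riou \cite{PR00}. Unlike ours, his proof does not need the $p$-adic monodromy theorem.
		\item
		Suppose that $V$ is irreducible, is not crystabelline, and has a weight which is not positive. Then $V^{\ab} = 0$. So every non-torsion class $x \in \HIw(V)$ satisfies $\exp^*(e_n x_n) \neq 0$ for almost all $n$.
	\end{enumerate}
\end{examples}

The theorem tells us exactly when the Bloch--Kato condition can be interpolated.

\begin{corollary} \label{cor:interpolation}
	The following are equivalent.
	\begin{enumerate}
		\item
		Some submodule of $\HIw(V)$ has image $e_n H^1_g(k_n,V)$ under $x \mapsto e_n x_n$ for infinitely many $n$.
		\item
		We have $\rank Z_\cN(V) = d^+(V)$ for some infinite set $\cN$.
		\item
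		We have $\dim \Vb^{\geq 1} = d^+(V)$, and $V/V^{\ab}$ has no positive weight.
	\end{enumerate}
\end{corollary}

\begin{proof}
	By \eqref{eqn:specialize} and \eqref{eqn:dim-Hg} we always have $\rank Z_\cN(V) \leq d^+(V)$, and (i) is equivalent to (ii). As $\Qb \otimes V^{\ab}$ is stable under $\sigma$, Theorem \ref{thm:main} shows that the rank is at most the dimension of $\Vb^{\geq 1} \cap (\Qb \otimes V^{\ab})$, with equality when $\cN$ is a residue class modulo $d$. This dimension is $d^+(V)$ if and only if (iii) holds.
\end{proof}

We prove Theorem \ref{thm:main} in the next four subsections.

\subsection{$(\varphi,\Gamma)$-modules} \label{subsec:phi-gamma}
We recall what we need from \cite{CC98, CC99, Be02}. A summary may be found in \cite[\S I]{Be03}.

Let $\Cp^\flat$ be the tilt of $\Cp$. We put $\Bt := W(\Cp^\flat)[1/p]$ and $\Bt^+ := W(\cO_{\Cp^\flat})[1/p]$. The overconvergent elements form a subfield $\Bd$ of $\Bt$, which contains $\Bt^+$ and is stable under $G$ and $\varphi^{\pm 1}$. For $b \in \Bd$ and all sufficiently large $n$, the element $\varphi^{-n}(b)$ converges in $\BdR^+$. This is compatible with sums, products and the action of $G$. In particular, if $b \neq 0$ then $\varphi^{-n}(b)$ is a unit in $\BdR^+$ for large $n$. On $\Qb$ we have $\varphi = \sigma$. We write $\theta: \BdR^+ \rightarrow \Cp$ for the residue map.

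Let $\pi := [(\zeta_n)_n] - 1$ and $t := \log(1+\pi)$. Let $\Ed \subseteq \Bd$ be the field of Laurent series in $\pi$ over $\Q_p$ which converge and are bounded on some annulus $r \leq |\pi| < 1$. We have $\varphi(\pi) = (1+\pi)^p - 1$. With $\partial := (1+\pi) \frac{d}{d\pi}$, Taylor's formula reads
\begin{equation} \label{eqn:Taylor}
	\varphi^{-n}(f) = \sum_{j \geq 0} (\partial^j f)(\zeta_n - 1) \frac{t^j}{j!\, p^{nj}},
	\qquad f \in \Ed, \ n \gg 0.
\end{equation}

The overconvergent $(\varphi,\Gamma)$-module $\Dd(V) \subseteq (\Bd \otimes V)^H$ is an $\Ed$-vector space with $\Bd \otimes_{\Ed} \Dd(V) = \Bd \otimes V$. Each $z \in \Dd(V)$ is uniquely of the form $\sum_{i=0}^{p-1} (1+\pi)^i \varphi(z_i)$ with $z_i \in \Dd(V)$, and one puts $\psi(z) := z_0$. We will use the following results.

\begin{enumerate}
	\item[(A)]
	The module $\HIw(V)$ identifies with the $\Delta$-invariants in $\Dd(V)^{\psi=1}$ \cite[\S\S II.1, III.3]{CC99}.
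	\item[(B)]
	For $z \in \Dd(V)$ and large $n$, we have $\varphi^{-n}(z) \in \Q_p(\zeta_n)((t)) \otimes \DdR(V)$ \cite[\S 5]{Be02}. We write $\ct$ for the coefficient of $t^0$ of such a series. For all $n$ beyond a bound which only depends on $V$, and all $x \in \HIw(V)$, one has
	\[
		\ct \varphi^{-n-1}(x) = p^{n+1} \exp^*(x_n)
	\]
	when (A) is suitably normalized \cite[Th\'eor\`eme IV.2.1]{CC99}.
	\item[(C)]
	If $V$ is crystabelline, then it is of finite height. This means that $D^+(V) := \Dd(V) \cap (\Bt^+ \otimes V)$ spans $\Dd(V)$ \cite[Th\'eor\`eme 3.1.1]{BB}.
\end{enumerate}
As $\exp^*$ turns corestriction into trace, it follows from (B) that
\begin{equation} \label{eqn:reciprocity}
	\ct \varphi^{-n-1}\big((1-\varphi)x\big) = p^{n+1} \exp^*(e_n x_n)
\end{equation}
for all $x \in \HIw(V)$ and all $n$ beyond a bound which only depends on $V$.

\begin{definition}
	For a stable subspace $W$ of $\Vb$ we put
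	\[
		X(V,W) := \left\{ x \in \HIw(V) \mid (1-\varphi)x \in \Bt \otimes W \right\}.
	\]
\end{definition}

This is a submodule of $\HIw(V)$, because $\Bt \otimes W$ is $G$-stable and closed in the weak topology.

\subsection{Stable subspaces}
In this subsection we show that $Z_\cN(V)$ and $X(V,\Vb_\cN)$ have the same rank.

\begin{lemma} \label{lem:constant}
	Every $G$-stable $\Bd$-subspace of $\Bd \otimes V$ is of the form $\Bd \otimes W$ for a stable subspace $W$ of $\Vb$.
\end{lemma}

\begin{proof}
	It suffices to prove this with $\Bt$ in place of $\Bd$. The intersection of the given subspace with $W(\Cp^\flat) \otimes T$ is a direct summand over the discrete valuation ring $W(\Cp^\flat)$. After reordering a basis of $T$, it is therefore the row space of a unique matrix $(1 \mid Y)$ with entries in $W(\Cp^\flat)$.

	Let $m \in \N$, and let $G'$ be an open subgroup of $G$ which acts trivially on $T/p^m T$. The row space of $(1 \mid Y)$ modulo $p^m$ determines $Y$ modulo $p^m$. So $Y$ is $G'$-invariant modulo $p^m$. An element of $\Cp^\flat$ fixed by $G'$ is a compatible sequence of $p$-power roots in the finite extension $\Cp^{G'}$ of $\Q_p$, and hence belongs to $\overline{\mathbb{F}}_p$. Thus the first $m$ Witt components of each entry of $Y$ lie in $\overline{\mathbb{F}}_p$. As $m$ was arbitrary, $Y$ has entries in $\Qb$.
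\end{proof}

\begin{lemma} \label{lem:weights}
	Suppose that $\cN$ is contained in the residue class of $n_0$ modulo $d$. For $h \in \Z$ let $D_h$ be the set of $z \in \Dd(V)$ such that
	\[
		\theta \varphi^{-n-1}(z) \in \bigoplus_{i \geq h} (\Cp \otimes V)_i
		\quad \mbox{for almost all } n \in \cN.
	\]
	Then $D_h$ is contained in $\Bd \otimes \sigma^{n_0+1} \Vb^{\geq h}$.
\end{lemma}

\begin{proof}
	The set $D_h$ is a $\Gamma$-stable $\Ed$-subspace of $\Dd(V)$. By Lemma \ref{lem:constant}, a basis $z_1, \dots, z_r$ of $D_h$ is a $\Bd$-basis of $\Bd \otimes W$ for some stable subspace $W$. It differs from a basis of $W$ by a matrix in $\mathrm{GL}_r(\Bd)$. So for large $n$ the vectors $\theta \varphi^{-n-1}(z_i)$ span $\Cp \otimes \sigma^{-n-1} W$. Taking $n \in \cN$, we find that $\sigma^{-n-1} W \subseteq \Vb^{\geq h}$.
\end{proof}

\begin{prop} \label{prop:Z-equals-X}
	We have $X(V,\Vb_\cN) \subseteq Z_\cN(V)$, and the quotient is a torsion module.
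\end{prop}

\begin{proof}
	Both modules turn finite unions of infinite sets $\cN$ into intersections, and neither changes when we remove finitely many elements from $\cN$. So we may assume that $\cN$ lies in one residue class modulo $d$. The inclusion follows from \eqref{eqn:reciprocity} and from \eqref{eqn:filtration} with $h=1$.

	Let $S$ be the $\Q_p$-vector space of all $z \in \Dd(V)$ such that $\ct \varphi^{-n-1}(z) = 0$ for almost all $n \in \cN$. It is $\Gamma$-stable and contains $(1-\varphi) Z_\cN(V)$. We claim that for every $k \geq 0$ the image of $S \cap D_{-k}$ in $D_{-k}/D_{1-k}$ has finite dimension over $\Q_p$. As $D_{-k} = \Dd(V)$ for large $k$, the claim yields a non-zero polynomial $\lambda \in \Q_p[\gamma]$ with $\lambda S \subseteq D_1$. Then $\lambda Z_\cN(V) \subseteq X(V,\Vb_\cN)$ by Lemma \ref{lem:weights}, as required.

	We prove the claim by a Wronskian argument. Let $b_1, \dots, b_s \in D_{-k}$ lift an $\Ed$-basis of $D_{-k}/D_{1-k}$. Suppose that $z_1, \dots, z_m \in S \cap D_{-k}$ have $\Q_p$-linearly independent images and that $m > ks$. We write
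	\[
		z_i \equiv \sum_{l=1}^s f_{il} b_l \mod D_{1-k}, \qquad f_{il} \in \Ed.
	\]
	For $j \geq 0$ let $R_j$ be the space of all $(a_i) \in (\Ed)^m$ such that $\sum_i a_i \partial^\nu f_{il} = 0$ for all $l$ and all $0 \leq \nu < j$. Then $R_k \neq 0$ because $m > ks$. Differentiating the relations shows that $\partial R_{k+1} \subseteq R_k$. If $R_k$ were equal to $R_{k+1}$, it would be stable under $\partial$, and its reduced echelon basis would be constant. This would give a $\Q_p$-linear relation between the images of the $z_i$. So there is $(a_i) \in R_k \setminus R_{k+1}$, and
	\[
		w := \sum_{i,l} a_i (\partial^k f_{il})\, b_l
	\]
	lies in $D_{-k}$ but not in $D_{1-k}$.

	Let $n \in \cN$ be large, and put $\kappa := \Q_p(\zeta_{n+1})$ and $D' := \DdR(\Vb^{\geq 1-k})$. By Lemma \ref{lem:weights} and \eqref{eqn:filtration}, the map $\varphi^{-n-1}$ sends each $b_l$ into $t^{-k} \kappa[[t]] \otimes \DdR(V)$, and each difference $z_i - \sum_l f_{il} b_l$ into $\kappa((t)) \otimes D'$. Hence \eqref{eqn:Taylor} gives
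	\[
		\sum_i a_i(\zeta_{n+1} - 1)\, \varphi^{-n-1}(z_i)
		\equiv \frac{t^k}{k!\, p^{(n+1)k}}\, \varphi^{-n-1}(w)
	\]
	modulo $t \kappa[[t]] \otimes \DdR(V) + \kappa((t)) \otimes D'$. The left hand side has constant term $0$. So the coefficient of $t^{-k}$ in $\varphi^{-n-1}(w)$ lies in $\kappa \otimes D'$. It also lies in $\kappa \otimes \mathrm{Fil}^k \DdR(V)$, since $\varphi^{-n-1}(w) \in \BdR^+ \otimes V$. By \eqref{eqn:filtration} it is zero. Therefore $\theta \varphi^{-n-1}(w)$ has no component of weight $-k$. This means that $w \in D_{1-k}$, a contradiction.
\end{proof}

\subsection{Extensions of the Robba ring} \label{subsec:Robba}
For $0 < r < 1$ let $\cR_r$ be the ring of analytic functions over $\Q_p$ on the annulus $r \leq |\pi| < 1$. Its fraction field $\cM_r$ is the field of meromorphic functions on this annulus. The Robba ring is $\cR := \bigcup_r \cR_r$, and its fraction field is $\cM := \bigcup_r \cM_r$. We write $\cR^+$ for the ring of analytic functions on the open unit disc. We also view $\varphi$ as the finite \'etale map $b \mapsto (1+b)^p - 1$ from this disc to itself. The operator $\psi$ on $\cM$ is given by
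\begin{equation} \label{eqn:psi}
	\varphi \psi(a) = \frac{1}{p} \sum_{\zeta^p = 1} a\big(\zeta(1+\pi) - 1\big).
\end{equation}
We put $r' := \max(r^p, r/p)$. Note that the iterates of $r \mapsto r'$ decrease to $0$.

\begin{lemma} \label{lem:continuation}
	\begin{enumerate}
		\item
		We have $\psi(\cM_r) \subseteq \cM_{r'}$.
		\item
		If $a$ and $\varphi(a)$ lie in $\cM_r$ for all $r > 0$, then $a$ is meromorphic on the whole open unit disc.
		\item
		For every point $b_0$ of the disc there are non-zero points $b_1, b_2, \dots$ with $\varphi(b_{j+1}) = b_j$ and $|b_j| \rightarrow 1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We have $|\varphi(b)| \leq \max(|b|^p, |b|/p)$ for all $b$. This gives (iii), for any choice of preimages with $b_1 \neq 0$. It also shows that the preimage under $\varphi$ of the annulus $r' \leq |\pi| < 1$ lies in the annulus $r \leq |\pi| < 1$. For $a \in \cM_r$, the right hand side of \eqref{eqn:psi} is meromorphic on this preimage and invariant under the covering group of $\varphi$. This gives (i).

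	The preimage of an annulus $r \leq |\pi| < 1$ is the complement of finitely many smaller discs, and so is connected. In (ii) the identity $\varphi(a) = a \circ \varphi$ therefore persists from the boundary to all points outside $\varphi^{-1}(0)$. Now $\varphi$ maps a small disc around $\zeta_1 - 1$ isomorphically onto a disc around $0$, and $\varphi(a)$ is meromorphic at $\zeta_1 - 1$. Thus $a$ is meromorphic at $0$.
\end{proof}

Let $L/\Q_p$ be a finite Galois extension, and let $L'$ be the maximal unramified extension of $\Q_p$ in $L(\mu_{p^\infty})$. The theory of the field of norms attaches to $L$ a finite Galois extension $\Ed_L \subseteq \Bd$ of $\Ed$, whose group is the quotient $\Gal(L(\mu_{p^\infty})/\Q_p(\mu_{p^\infty}))$ of $H$. The ring $\cR_L := \cR \otimes_{\Ed} \Ed_L$ is a Robba ring with coefficients in $L'$. So its fraction field $\cM_L$ is a Galois extension of $\cM$ with the same group, and $L'$ is algebraically closed in $\cM_L$. The elements $(1+\pi)^i$, $0 \leq i < p$, form a basis of $\cR_L$ over $\varphi(\cR_L)$. Hence $\psi$ extends to $\cR_L$ and $\cM_L$. It commutes with $H$ and satisfies $\psi(a \varphi(b)) = \psi(a) b$.

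\begin{definition}
	An element $u$ is \emph{$\psi$-finite} if it lies in a finite-dimensional $\Q_p$-vector space which $\psi$ maps onto itself. Equivalently, $u$ is a $\Q_p$-linear combination of the $\psi^j(u)$ with $j \geq 1$.
\end{definition}

The following result is the heart of the paper.

\begin{prop} \label{prop:rigidity}
	Let $y \in \cR_L$ be such that $\varphi(y)$ is $\psi$-finite. Then $y \in L' \cM$.
\end{prop}

\begin{proof}
	Let $f \in \cR[Y]$ be the minimal polynomial of $y$ over $\cM$, and let $m$ be its degree. As $\varphi$ is injective and commutes with $H$, the elements $y$ and $\varphi(y)$ have the same stabilizer. So they generate the same extension of $\cM$, and $\varphi(f)$ is the minimal polynomial of $\varphi(y)$.

	\emph{Step 1: Continuation to the punctured disc.}
	We call $r$ \emph{good} if $f \in \cM_r[Y]$ and $\varphi(y) \in \cM_r[y]$. Every $r$ close to $1$ is good. Let $r$ be good. Then $\cM_r[y]$ is a field of degree $m$ over $\cM_r$, and its element $\varphi(y)$ has degree $m$ even over $\cM$. Therefore
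	\begin{equation} \label{eqn:same-field}
		\cM_r[y] = \cM_r[\varphi(y)] \quad \mbox{and} \quad \varphi(f) \in \cM_r[Y].
	\end{equation}
	Lemma \ref{lem:continuation} (i) shows that $f = \psi\varphi(f) \in \cM_{r'}[Y]$. Moreover, the formula
	\[
		\psi\Big(\sum_i a_i \varphi(y)^i\Big) = \sum_i \psi(a_i) y^i, \qquad a_i \in \cM_r,
	\]
	shows that $\psi$ maps $\cM_r[y]$ into its subfield $\cM_{r'}[y]$. So $\psi^j(y) \in \cM_{r'}[y]$ for all $j \geq 0$. By hypothesis $\varphi(y)$ is a linear combination of these elements. Thus $r'$ is good. It follows that every $r > 0$ is good.

	\emph{Step 2: Continuation to the centre.}
	By \eqref{eqn:same-field} and Lemma \ref{lem:continuation} (ii), the coefficients of $f$ are meromorphic on the open unit disc. They have no poles near the boundary, and hence only finitely many poles. So there is a non-zero $c \in \Q_p[\pi]$ such that the minimal polynomial $g$ of $cy$ lies in $\cR^+[Y]$. By \eqref{eqn:same-field}, the separable polynomials $g$ and $\varphi(g)$ define isomorphic extensions of $\cM_r$. We obtain:
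	\begin{enumerate}
		\item[($*$)]
		Let $\Omega$ be a field which contains $\cM_r$ for some $r > 0$. Then $g$ splits into linear factors over $\Omega$ if and only if $\varphi(g)$ does.
	\end{enumerate}

	\emph{Step 3: There is no branching at the centre.}
	We say that a polynomial \emph{splits at} a point $b \in \overline{\Q}_p$ of the disc if it splits over $\overline{\Q}_p((\pi - b))$. We first show that $g$ splits at every point near the boundary. Write $\Ed_L = \Ed[\vartheta]$. For $r$ close to $1$, the minimal polynomial of $\vartheta$ lies in $\cR_r[Y]$, its discriminant is a unit in $\cR_r$, and $cy \in \cR_r[\vartheta]$. By Hensel's lemma this polynomial splits at every $b$ with $|b| \geq r$, and then so does $g$.

	As $\varphi$ is \'etale, $\varphi(g)$ splits at $b$ if and only if $g$ splits at $\varphi(b)$. So ($*$) shows that if $g$ splits at $b \neq 0$, then it splits at $\varphi(b)$. By Lemma \ref{lem:continuation} (iii), it splits at $0$.

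	\emph{Step 4: Dwork's trick.}
	As $g$ is monic, its roots in $\overline{\Q}_p((\pi))$ are power series. They are permuted by $G$ acting on coefficients, so their coefficients lie in a finite Galois extension $K'$ of $\Q_p$. Being algebraic over the ring of convergent power series, they have positive radius of convergence. Let $s \leq 1$ be maximal such that they all converge on $|\pi| < s$.

	Suppose that $s < 1$, and put $s_1 := \min(ps, s^{1/p}) > s$. Then $\varphi$ maps the disc $|\pi| < s_1$ into the disc $|\pi| < s$. So $\varphi(g)$ splits over the ring of analytic functions over $K'$ on the former. Choose $0 < r < s$. By ($*$), the polynomial $g$ splits over the fraction field of the ring of analytic functions over $K'$ on $r \leq |\pi| < s_1$. This ring is integrally closed, so it contains the roots. Their restrictions to $r \leq |\pi| < s$ are the roots found before. By uniqueness of Laurent expansions, those power series converge on $|\pi| < s_1$. This contradicts the choice of $s$.

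	Thus $s = 1$, and $g$ splits over the field $K' \otimes_{\Q_p} \cM$. By Galois theory $\cM(y)$ is generated over $\cM$ by elements which are algebraic over $\Q_p$. These lie in $L'$.
\end{proof}

In order to treat semistable representations we have to adjoin a variable $\ell = \log \pi$. The group $H$ fixes $\ell$, and one has $\varphi(\ell) = p \ell + \log(\varphi(\pi)/\pi^p)$ and $\partial \ell = (1+\pi)/\pi$. As $\cM_L[\ell] = \cM_L[\varphi(\ell)]$, the operator $\psi$ extends to $\cM_L[\ell]$ with the same properties as before.

\begin{corollary} \label{cor:rigidity}
	Let $y \in \cR_L[\ell, 1/t]$ be such that $\varphi(y)$ is $\psi$-finite. Then $y \in L' \cM$.
\end{corollary}

\begin{proof}
	The elements which satisfy the hypothesis form an $L'$-vector space. It is stable under $H$, under multiplication by $t$ and under $d/d\ell$, since these operations commute with $\varphi$ and $\psi$ up to powers of $p$. So we may assume that $y \in \cR_L[\ell]$. By Proposition \ref{prop:rigidity} it suffices to exclude that $y$ has positive degree in $\ell$.

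	After differentiating, we may suppose that $y = y_0 + y_1 \ell$ with $y_1 \neq 0$. Then $y_1 \in L' \cM$ by Proposition \ref{prop:rigidity}, so there is $c \in L'$ such that $\Tr_{\cM_L/\cM}(c y_1) \neq 0$. Replacing $y$ by the trace of $cy$, we may assume that $y_0, y_1 \in \cR$. The elements $y_1$ and $\varphi(y_1)$ are $\psi$-finite. By Lemma \ref{lem:continuation} (i) they lie in every $\cM_r$.

	We have $\varphi(y) = g_0 + g_1 y$ with $g_0 \in \cM$ and $g_1 = p \varphi(y_1)/y_1$. If $g_0 \in \cM_r$, then $\psi$ maps $\cM_r + \cM_r y = \cM_r + \cM_r \varphi(y)$ into $\cM_{r'} + \cM_{r'} y$. As in Step 1 above, it follows that $g_0 \in \cM_{r'}$. So $g := g_0/\varphi(y_1)$ lies in every $\cM_r$, and $u := y/y_1$ satisfies $\varphi(u) = pu + g$. For $v := \partial u \in \cM$ we get
	\[
		\varphi(v) = v + p^{-1} \partial g, \qquad
		v = \psi(v) + p^{-1} \psi(\partial g).
	\]
	By Lemma \ref{lem:continuation}, the second equation shows that $v$ lies in every $\cM_r$, and then the first shows that $v$ is meromorphic on the disc.

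	The differential $\omega := v \, d\pi/(1+\pi)$ satisfies $\varphi^* \omega = p \omega + dg$. Hence $\res_{\varphi(b)} \omega = p \res_b \omega$ for all $b \neq 0$. Near the boundary we have $\omega = d\pi/\pi + d(y_0/y_1)$, so the residues at points near the boundary vanish. By Lemma \ref{lem:continuation} (iii), all residues of $\omega$ vanish. But their sum over a large closed disc is the coefficient of $d\pi/\pi$ in the Laurent expansion of $\omega$ on a thin annulus around it without poles, and this coefficient is $1$. This is a contradiction.
\end{proof}

\subsection{Crystabelline representations}
We now compute the rank of $X(V,W)$. We need one further fact.

\begin{enumerate}
	\item[(D)]
	By the $p$-adic monodromy theorem, $V$ becomes semistable over a finite Galois extension $L/\Q_p$. There is a domain $\Bd_{\log}[1/t]$, with actions of $G$, $\varphi$ and a derivation $N$, which contains $\Bd$, $\cR_L[\ell,1/t]$ and the semistable periods of all representations. The derivation $N$ kills $\Bd$ and $\cR_L$. Inside $\Bd_{\log}[1/t] \otimes V$ one has
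	\[
		D_{\mathrm{st},L}(V) \subseteq \cR_L[\ell,1/t] \otimes_{\Ed} \Dd(V),
	\]
	compatibly with $G$, $\varphi$ and $N$ (see \cite{Be02}, in particular Th\'eor\`eme 3.6).
\end{enumerate}

\begin{prop} \label{prop:crystabelline}
	Let $W$ be a periodic stable subspace of $\Vb$ such that $\bigcap_n \sigma^n W = 0$. Then every $x \in X(V,W)$ lies in $\HIw(U)$ for a crystabelline subrepresentation $U$ of $V$.
\end{prop}

\begin{proof}
	Choose $L$ as in (D), let $L_0$ be its maximal unramified subfield and put $D := D_{\mathrm{st},L}(V^*)$. The pairing between $V^*$ and $V$ gives a map
	\[
		\iota: D \longrightarrow \cR_L[\ell,1/t], \qquad
		\delta \mapsto \langle \delta, x \rangle,
	\]
	which commutes with $H$ and $N$. As $\psi(x) = x$, we have $\psi(\iota(\delta)) = \iota(\varphi^{-1}\delta)$. So every element of $\iota(D)$ is $\psi$-finite.

	Let $D_W \subseteq D$ be the subspace of elements which are orthogonal to $W$. The fixed field of $\Gal(\overline{\Q}_p/L)$ in the fraction field of $B_{\mathrm{st}}$ is $L_0$ \cite[\S 5.1]{Fontaine}. So by descent $D_W$ spans the whole orthogonal complement of $W$ over this fraction field. Likewise, $\varphi^{-n} D_W$ spans that of $\sigma^{-n} W$. Our hypothesis on $W$ therefore implies that
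	\begin{equation} \label{eqn:span}
		D = \sum_{n \geq 1} \varphi^{-n} D_W.
	\end{equation}
	For $\delta \in D_W$ we have $\langle \delta, (1-\varphi)x \rangle = 0$, that is,
	\[
		\varphi\big(\iota(\varphi^{-1}\delta)\big) = \iota(\delta).
	\]
	The right hand side is $\psi$-finite, so $\iota(\varphi^{-1}\delta) \in L'\cM$ by Corollary \ref{cor:rigidity}. The field $L'\cM$ is stable under $\psi$. Hence \eqref{eqn:span} shows that $\iota(D) \subseteq L'\cM$. As $J$ fixes $L'\cM$, the map $\iota$ vanishes on
	\[
		D_0 := ND + \sum_{\tau \in J} (\tau - 1) D.
	\]

	The subspace $D_0$ is stable under $G$ and $\varphi^{\pm 1}$. It is thus orthogonal to all the elements $\tau \varphi^n(x)$ with $\tau \in G$ and $n \in \Z$. Their $\Bd$-span is stable under $G$ and $\varphi$. By Lemma \ref{lem:constant} and descent for $\sigma$, it equals $\Bd \otimes U$ for a subrepresentation $U$ of $V$. Then $x \in \HIw(U)$, and $D_0$ lies in the kernel of the surjection $D \rightarrow D_{\mathrm{st},L}(U^*)$. So $N$ is zero and $J$ acts trivially on $D_{\mathrm{st},L}(U^*)$. This says that $U^*$, and hence $U$, is crystalline over $L \cap \Q_p^{\ab}$.
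\end{proof}

\begin{prop} \label{prop:rank}
	Let $V$ be crystabelline and let $W$ be a periodic stable subspace of $\Vb$. Then $\rank X(V,W) = \dim W$.
\end{prop}

\begin{proof}
	Let $k$ be a multiple of $p-1$. Twisting $V$ and $W$ by $\Q_p(-k)$ twists $X(V,W)$ by an automorphism of $\Lambda$. So we may assume that $V$ has no positive weight. Then $\DdR(V) \subseteq \BdR^+ \otimes V$, and by \eqref{eqn:dim-Hg} the map $\exp^*$ is injective on $e_n H^1(k_n,V)$ for large $n$. We put
	\[
		W_n := \sigma^{-n-1} W, \qquad s_n(x) := \ct \varphi^{-n-1}\big((1-\varphi)x\big).
	\]
	By \eqref{eqn:specialize} and \eqref{eqn:reciprocity} it suffices to show that for large $n$
	\begin{equation} \label{eqn:image}
		s_n\big(X(V,W)\big) = e_n k_n \otimes \DdR(W_n).
	\end{equation}
	For $x \in X(V,W)$ we have $\varphi^{-n-1}((1-\varphi)x) \in \BdR \otimes_{\Q_p} \DdR(W_n)$. So the left hand side is contained in the right hand side.

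	For the converse, choose $e \in \N$ with $\sigma^e W = W$, and let $\Q_{p^e}$ be the unramified extension of degree $e$. The $\sigma^e$-invariants $U$ of $\sigma^{-1}W$ span $\sigma^{-1}W$ over $\Qb$. As a $\Q_p$-linear representation of $G$, the space $U$ is contained in $\Q_{p^e} \otimes V$, and so it is crystabelline. Multiplication $\Bt^+ \otimes_{\Q_p} U \rightarrow \Bt^+ \otimes V$ maps $D^+(U)$ into $D^+(V)$. By (C) we therefore find $y_1, \dots, y_r \in \pi D^+(V)$ which form a basis of $\Bd \otimes \sigma^{-1}W$.

	Let $a \in \N$ be prime to $p$ and let $f_1, \dots, f_r \in \Q_p[\pi]$. We put
	\[
		z := (1+\pi)^a \varphi\Big(\sum_i f_i y_i\Big), \qquad
		x := \sum_{j \geq 0} \varphi^j(z).
	\]
	The series converges in $D^+(V)$, because $\varphi^j(\pi)$ tends to $0$ in $\Z_p[[\pi]]$. We have $\psi(z) = 0$. Hence $\psi(x) = x$ and $(1-\varphi)x = z \in \Bd \otimes W$.

	Now let $n$ be so large that the $\varphi^{-n}(y_i)$ lie in $\Q_p(\zeta_n)((t)) \otimes \DdR(W_n)$ and form a basis of $\BdR^+ \otimes W_n$. Every $v \in \Q_p(\zeta_n) \otimes \DdR(W_n)$ is then a linear combination of them with coefficients in $\Q_p(\zeta_n)[[t]]$. The image of $\Q_p[\pi]$ under $\varphi^{-n}$ is $t$-adically dense in this ring. So we can choose the $f_i$ such that
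	\[
		\varphi^{-n}\Big(\sum_i f_i y_i\Big) \equiv v \mod t\, \Q_p(\zeta_n)[[t]] \otimes \DdR(V),
	\]
	and then $s_n(x) = \zeta_{n+1}^a v$. The elements $\zeta_{n+1}^a$ span the kernel of the trace from $\Q_p(\zeta_{n+1})$ to $\Q_p(\zeta_n)$. Averaging over $\Delta$, we obtain \eqref{eqn:image}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	By Proposition \ref{prop:Z-equals-X} we have to find the rank of $X(V,\Vb_\cN)$. We put $\overline{V} := V/V^+$ and $W := \Vb_\cN/(\Qb \otimes V^+)$. The sequence
	\[
		0 \longrightarrow \HIw(V^+) \longrightarrow \HIw(V) \longrightarrow \HIw(\overline{V})
	\]
	is exact, and comparing ranks shows that the last map has torsion cokernel. As $X(V,\Vb_\cN)$ is the preimage of $X(\overline{V},W)$, we have
	\[
		\rank X(V,\Vb_\cN) = \dim V^+ + \rank X(\overline{V},W).
	\]
	By \eqref{eqn:V-plus} we have $\bigcap_n \sigma^n W = 0$. With $U := V^{\ab}/V^+$, Proposition \ref{prop:crystabelline} thus gives $X(\overline{V},W) = X(U, W \cap \breve{U})$. By Proposition \ref{prop:rank}, the rank of this module is
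	\[
		\dim (W \cap \breve{U}) = \dim \left( \Vb_\cN \cap (\Qb \otimes V^{\ab}) \right) - \dim V^+. \qedhere
	\]
\end{proof}

\section{Formal groups} \label{sec:formal}

We now translate Theorem \ref{thm:main} into a statement on points of formal groups.

\subsection{Norm subgroups}
Let $K/\Q_p$ be a finite extension with absolute Galois group $G_K$, and write $K \cap k_\infty = k_c$. The layers of the cyclotomic $\Z_p$-extension $K_\infty/K$ are the fields $K_n := K k_{n+c}$. We let $\Lambda_K$ be its Iwasawa algebra, and we define idempotents $e_n$ for this tower as before.

Let $\cF$ be a commutative formal group over $\cO_K$ of dimension $g$ and finite height $h$. We write $\cF(K_n)$ for its group of points in the maximal ideal of $K_n$, and $N_{n/m}: \cF(K_n) \rightarrow \cF(K_m)$ for the norm map.

\begin{definition}
	Let $\cN$ be an infinite subset of $\N$. We put
	\[
		\cF^\cN(K_n) := \left\{ P \in \cF(K_n) \mid N_{n/m}(P) \in \cF(K_{m-1})
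		\mbox{ if } 1 \leq m \leq n, \ m \notin \cN \right\}
	\]
	and $\cF^\cN(K_\infty) := \bigcup_n \cF^\cN(K_n)$. We let $\cL^\cN(\cF/K)$ be the image of the Kummer map
	\[
		\cF^\cN(K_\infty) \otimes \Q_p/\Z_p \longrightarrow H^1(K_\infty, \cF[p^\infty]).
	\]
\end{definition}

\begin{examples}
	\begin{enumerate}
		\item
		If $\cN = \N$, we obtain all points. Coates and Greenberg \cite{CG} have shown that $\cL^{\N}(\cF/K) = H^1(K_\infty,\cF[p^\infty])$.
		\item
		If $\cF$ is the formal group of an elliptic curve and $\cN$ is the set of even or of odd numbers, we obtain the plus or the minus subgroup of Kobayashi \cite{Kob}.
	\end{enumerate}
\end{examples}

\subsection{The corank of the norm subgroups}
The rational Tate module $V_p\cF$ is a crystalline representation of $G_K$. For the rest of this section we put
\[
	V := \Ind_{G_K}^G (V_p\cF)^*(1).
\]
Its weights are $0$ and $1$, and $d^+(V) = (h-g)[K:\Q_p]$. By \cite[\S 4]{Tate}, a quotient of $V_p\cF$ all of whose weights are $0$ comes from an \'etale quotient of $\cF[p^\infty]$, and so it vanishes. By Frobenius reciprocity we get $V^+ = 0$. Thus $V^{\ab}$ is the largest crystabelline subrepresentation of $V$.

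\begin{theorem} \label{thm:formal}
	Let $\cF$ be a formal group of finite height $h$ over $\cO_K$, and let $\cN$ be an infinite subset of $\N$. Then
	\[
		\corank_{\Lambda_K} \cL^\cN(\cF/K) = h [K:\Q_p]
		- \dim_{\Qb} \left( \Vb_{\cN + c} \cap (\Qb \otimes V^{\ab}) \right).
	\]
\end{theorem}

\begin{proof}
	By local duality, the Pontryagin dual of $H^1(K_\infty,\cF[p^\infty])$ is
	\[
		M := \varprojlim_n H^1(K_n, (T_p\cF)^*(1)),
	\]
	which has rank $h[K:\Q_p]$ over $\Lambda_K$. So we must find the rank of the annihilator of $\cL^\cN(\cF/K)$ in $M$. It follows from the definition that
	\[
		\Q_p \otimes \cF^\cN(K_n) = \big(\Q_p \otimes \cF(K)\big) \oplus
		\bigoplus_{m \in \cN,\, m \leq n} e_m \big(\Q_p \otimes \cF(K_m)\big).
	\]
	The orthogonal complement of $\Q_p \otimes \cF(K_m)$ is $H^1_g(K_m,(V_p\cF)^*(1))$ by \cite[\S\S 3.8, 3.10]{BK}. Hence $x \in M$ lies in the annihilator if and only if $x_0$ and all $e_m x_m$ with $m \in \cN$ lie in $H^1_g$. Dropping finitely many of these conditions changes the module only by torsion. So the annihilator has the same rank as the module $Z$ of all $x \in M[1/p]$ such that $e_m x_m \in H^1_g$ for almost all $m \in \cN$.

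	By Shapiro's lemma we have $\HIw(V) = \Lambda \otimes_{\Lambda_K} M[1/p]$. For $m \geq 1$ the algebra $K \otimes k_{m+c}$ is a product of $p^c$ copies of $K_m$, and $e_{m+c}$ acts on each copy as $e_m$. Therefore $Z_{\cN+c}(V) = \Lambda \otimes_{\Lambda_K} Z$. We now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary} \label{cor:abelian}
	The corank of $\cL^\cN(\cF/K)$ is at least $g[K:\Q_p]$. Suppose that $\cF$ is non-zero and has no multiplicative part. If equality holds for some infinite set $\cN$, then $K/\Q_p$ is abelian.
\end{corollary}

\begin{proof}
	The bound holds since $\rank Z_{\cN+c}(V) \leq d^+(V)$. In the case of equality, all weights of $V/V^{\ab}$ are $0$ by Corollary \ref{cor:interpolation}. As the dual of $\cF[p^\infty]$ is connected, $V$ has no non-zero quotient of this kind. So $V$ is crystabelline. Let $L$ be the Galois closure of $K$. Then $J$ acts trivially on $D_{\mathrm{cris},L}(V)$. This space is a direct sum of non-zero subspaces which $G$ permutes like the cosets in $G/G_K$. It follows that $J \subseteq G_K$.
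\end{proof}

\begin{example}
	Suppose that $0 < g < h$ and that every open subgroup of the inertia group acts absolutely irreducibly on $V_p\cF$. The restriction of $\Vb$ to a small open subgroup of inertia is then a direct sum of irreducible spaces in which both weights occur. So $\Vb^{\geq 1} = 0$, and $\cL^\cN(\cF/K)$ has full corank $h[K:\Q_p]$ for every infinite set $\cN$, however sparse.
\end{example}

\section{Applications} \label{sec:apps}

\subsection{Elliptic curves}
Let $E/\Q_p$ be an elliptic curve with good reduction and $a_p = 0$. For $p \geq 5$ this just means that $E$ has good supersingular reduction. Let $K/\Q_p$ be a finite extension. We write $\cL^+(E/K)$ and $\cL^-(E/K)$ for $\cL^\cN(\hat E/K)$ when $\cN$ is the set of even and of odd numbers, respectively.

\begin{theorem} \label{thm:Kobayashi}
	For either sign we have
	\[
		\corank_{\Lambda_K} \cL^{\pm}(E/K) = 2[K:\Q_p] - [K \cap \Q_p^{\ab} : \Q_p].
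	\]
	In particular, the corank equals $[K:\Q_p]$ if and only if $K/\Q_p$ is abelian.
\end{theorem}

\begin{proof}
	By the Weil pairing we have $V = V_pE \otimes P$, where $P := \Q_p[G/G_K]$. Over $\Z_{p^2}$ the group $\hat E$ is the Lubin--Tate formal group for the uniformizer $-p$ (see \cite[\S 8]{Kob}). So $\Qb \otimes V_pE$ is the direct sum of two eigenlines $W_0$ and $W_1$ for the action of $\Z_{p^2}$. They have weights $0$ and $1$, and $\sigma$ interchanges them. As all weights of $P$ are $0$, we have $\Vb^{\geq 1} = W_1 \otimes_{\Q_p} P$. The elements of $\cN + c$ all have the same parity, and so $\Vb_{\cN+c} = W_i \otimes_{\Q_p} P$ for $i = 0$ or $i = 1$.

	We write $P = P^J \oplus P'$ as a representation of $G$. The representation $V_pE \otimes P^J$ is crystabelline. If $L$ is the Galois closure of $K$, then $J$ has no non-zero invariants in
	\[
		D_{\mathrm{cris},L}(V_pE \otimes P') = L_0 \otimes D_{\mathrm{cris}}(V_pE) \otimes P'.
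	\]
	So $V_pE \otimes P'$ has no non-zero crystabelline subrepresentation, and $V^{\ab} = V_pE \otimes P^J$. The intersection in Theorem \ref{thm:formal} is therefore $W_i \otimes_{\Q_p} P^J$. Its dimension is the number of $J$-orbits in $G/G_K$, which is $[K \cap \Q_p^{\ab} : \Q_p]$.
\end{proof}

\begin{remark}
	If $K/\Q_p$ is a tamely ramified Galois extension, then the groups of all levels attached to $\hat E$ over $K$ are cohomologically trivial \cite[\S 3]{EN}. So in a single layer tame extensions behave like unramified ones. Theorem \ref{thm:Kobayashi} shows that this is no longer so for the signed subgroups in the tower.
\end{remark}

\subsection{Signed Selmer groups}
Now let $E/\Q$ be an elliptic curve with good reduction at $p$ and $a_p = 0$. Let $F$ be a number field, let $F_\infty$ be its cyclotomic $\Z_p$-extension and let $\Lambda_F$ be the Iwasawa algebra of $F_\infty/F$. We let $F_S$ be the maximal extension of $F$ unramified outside the set $S$ of places which are archimedean, above $p$ or bad for $E$. For each prime $v$ of $F$ above $p$ we choose a sign $\varepsilon_v$. The \emph{signed Selmer group} $\Sel^\varepsilon(E/F_\infty)$ is the kernel of
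\[
	H^1(F_S/F_\infty, E[p^\infty]) \longrightarrow
	\bigoplus_{w \nmid p} H^1(F_{\infty,w}, E[p^\infty]) \oplus
	\bigoplus_{w \mid p} \frac{H^1(F_{\infty,w}, E[p^\infty])}{\cL^{\varepsilon_v}(E/F_v)},
\]
where $w$ runs through the places of $F_\infty$ above $S$ and $v$ lies below $w$. For $F = \Q$, Kobayashi \cite{Kob} has shown that this group is cotorsion.

\begin{theorem} \label{thm:Selmer}
	For every choice of signs we have
	\[
		\corank_{\Lambda_F} \Sel^\varepsilon(E/F_\infty) \geq
		\sum_{v \mid p} \left( [F_v:\Q_p] - [F_v \cap \Q_p^{\ab} : \Q_p] \right).
	\]
	In particular, $\Sel^\varepsilon(E/F_\infty)$ can only be cotorsion if $F_v/\Q_p$ is abelian for every prime $v$ above $p$.
\end{theorem}

\begin{proof}
	By \cite[Propositions 1--3]{Greenberg}, the group $H^1(F_S/F_\infty,E[p^\infty])$ has corank at least $[F:\Q]$, the local terms away from $p$ are cotorsion, and the local cohomology above a prime $v \mid p$ has corank $2[F_v:\Q_p]$. By Theorem \ref{thm:Kobayashi}, the quotients above $v$ together have corank $[F_v \cap \Q_p^{\ab}:\Q_p]$. It remains to subtract.
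\end{proof}

\begin{example}
	Let $p \equiv 2 \mod 3$ and $F = \Q(\sqrt[3]{p})$. There is one prime $v$ above $p$. The extension $F_v/\Q_p$ is tamely ramified of degree $3$ and not Galois. So $\cL^\pm(E/F_v)$ has corank $5$ rather than $3$, and both signed Selmer groups have corank at least $2$. This applies to $E: y^2 = x^3 + 1$ for every such $p \geq 5$.
\end{example}

\end{document}
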